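\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}

\newcommand{\cz}{\mathbb{C}}
\newcommand{\rz}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\hh}{\mathbb{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\wf}{\mathfrak{f}_1}
\newcommand{\ds}{\mathbf{s}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\CS}{CS}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\erfc}{erfc}

\newtheorem{theorem}{Theorem}
\newtheorem*{mtheorem}{Main Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Dirac eta invariants and Dehn filling]{The eta invariant of the Dirac
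operator under hyperbolic Dehn filling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an exact formula for the eta invariant of the spin Dirac operator on
all sufficiently long Dehn fillings of a cusped hyperbolic $3$-manifold. It
involves the eta invariant of the cusped manifold, Dedekind sums, Weber's modular
function at the cusp moduli and, if the cusped manifold has harmonic spinors, the
signs of finitely many small eigenvalues. We deduce a congruence between the eta
invariant and the Chern-Simons invariant of the cusped manifold.
\end{abstract}
\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The eta invariant of Atiyah, Patodi and Singer \cite{aps} measures the asymmetry
of the spectrum of a self-adjoint elliptic operator. A closed hyperbolic spin
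$3$-manifold carries two classical operators of this kind, the odd signature
operator and the Dirac operator, and Mostow rigidity turns both eta invariants
into topological invariants. Together they give the grading of the reducible
solution of the Seiberg-Witten equations. Lin and Lipnowski \cite{ll} have
computed them on individual manifolds, from lists of closed geodesics, in order
to obtain Fr{\o}yshov invariants.

Closed hyperbolic $3$-manifolds come in infinite families. By Thurston's theorem
\cite{thurston}, gluing solid tori along long slopes into the cusps of a
hyperbolic manifold $M$ of finite volume produces closed hyperbolic manifolds $Y$
which converge to $M$. Neumann and Zagier \cite{nz} expressed the volume of $Y$
through a holomorphic function on the deformation space of $M$. They conjectured
that the same function gives the Chern-Simons invariant, and this was proved by
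Yoshida \cite{yoshida}. Real-valued formulas for the eta invariant of the
signature operator on $Y$ are due to Yoshida \cite{yoshida}, Meyerhoff and
Neumann \cite{mn}, and Ouyang \cite{ouyang}.

To our knowledge, the corresponding problem for the Dirac operator has remained
open. The index theorem reduces the eta invariant modulo $\frac1{12}\zz$ to the
Chern-Simons invariant, but it does not give the real number. The missing integer
is a spectral flow which, in contrast with the case of the signature operator, is
not determined by cohomology \cite{hitchin}. Moreover, the injectivity radius of
$Y$ tends to zero, and the eta invariants turn out to be unbounded. In this note
we solve this problem.

Let $X$ be a complete hyperbolic spin $3$-manifold of finite volume, and $D_X$ its
Dirac operator. B\"ar \cite{bar} showed that the spectrum of $D_X$ is discrete
exactly when the spin structure is nontrivial on every cusp (Assumption \ref{a1}
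below). This is the case for any spin structure which extends to a Dehn filling
of all the cusps. Loya, Moroianu and Park \cite{lmp} proved that the function
\[\eta(D_X,s)=\sum_{\lambda\in\Spec(D_X)\setminus\{0\}}\sign(\lambda)|\lambda|^{-s}\]
is then entire. We write $\eta(X):=\eta(D_X,0)$, without adding the dimension of
the kernel.

Suppose that $M$ has $\nu\geq1$ cusps and a spin structure which is nontrivial on
each of them. On the $i$-th cusp torus choose a homology basis $m_i,l_i$ such that
spinors are antiperiodic along $m_i$ and periodic along $l_i$, and such that the
modulus $\tau_i$ of the torus in this basis lies in the upper half-plane. For
coprime integers $p_i$ and $q_i>0$, let $Y$ be the filling along the slopes
$p_im_i+q_il_i$. The spin structure extends to $Y$ precisely when all the $p_i$
are odd. Let $u=(u_1,\ldots,u_\nu)$ be the point of the deformation space which
corresponds to $Y$, and let $F$ be the holomorphic function of Neumann, Zagier
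and Yoshida. These objects and the Chern-Simons invariant
$\CS(M)\in\rz/\pi^2\zz$ are recalled in Section \ref{sec-dehn}.

Two arithmetic functions enter the answer. The first one is Weber's function
$\wf$, with the following branch of its logarithm:
\begin{align}\label{weber}
\log\wf(\tau):=-\frac{\pi i\tau}{24}+\sum_{n=0}^\infty
\log\left(1-e^{(2n+1)\pi i\tau}\right),&&\arg\wf:=\Im\log\wf.
\end{align}
The second one is built from the classical Dedekind sums $\ds(p,q)$:
\[S(p,q):=2\ds(p,q)-2\ds(p,2q)-\frac{p}{12q}.\]
Finally, fix $\delta>0$ smaller than the absolute value of every nonzero
eigenvalue of $D_M$. Let $\sigma(Y)$ be the number of eigenvalues of $D_Y$ in
$(0,\delta]$ minus the number of those in $[-\delta,0)$.

\begin{mtheorem}
Let $M$ be a noncompact hyperbolic spin $3$-manifold of finite volume satisfying
Assumption \ref{a1}. Then
\begin{enumerate}
\item There exists $C>0$ such that for every filling $Y$ with $p_i$ odd and
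$p_i^2+q_i^2\geq C$ for all $i$,
\[\eta(Y)=\eta(M)+\sigma(Y)+\frac{\Im F(u)}{12\pi^2}
+\sum_{i=1}^\nu\left(S(p_i,q_i)+\frac2\pi\arg\wf(\tau_i)
-\frac{\Im u_i}{24\pi q_i}\right).\]
Moreover $|\sigma(Y)|\leq\dim\ker D_M$, so $\sigma(Y)=0$ if $D_M$ is invertible.
\item The eta invariant of $M$ satisfies
\[12\,\eta(M)+\frac{24}{\pi}\sum_{i=1}^\nu\arg\wf(\tau_i)\equiv
\frac{\CS(M)}{\pi^2}\pmod{\zz}.\]
\end{enumerate}
\end{mtheorem}

The terms containing $u$ tend to $0$ as the slopes become long. When $M$ has
harmonic spinors we do not determine the bounded integer $\sigma(Y)$. Even then,
the formula gives $\eta(Y)+\dim\ker D_Y$ modulo $4$, see Remark \ref{rem4}.

It was known that the Dirac spectrum of $M$ is approximated by those of its
fillings; this is due to Pf\"affle \cite{pf}. The eta invariant is not controlled
by such an approximation, since the Dedekind sums and the Weber function come
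from eigenvalues which escape to infinity. We capture them through the expression
of the eta invariant in terms of closed geodesics, which goes back to Millson
\cite{millson} and to Moscovici and Stanton \cite{ms}; see \cite{park1} for
manifolds with cusps. Separating the cores of the solid tori from the other
geodesics is a method used by Menal-Ferrer and Porti \cite{mfp} for the
Reidemeister torsion. Theta functions of the cusp moduli occur in a related way
in Park's work on Zograf products \cite{park2}.

The paper is organized as follows. Section \ref{sec-dehn} fixes the conventions
and states the results on Dehn filling that we use. In Sections \ref{sec-kernel}
and \ref{sec-trace} we compute the even and odd heat traces in the presence of
cusps. Section \ref{sec-short} evaluates the contribution of a short core
geodesic. We obtain the formula up to an error $o(1)$ in Section \ref{sec-limit},
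and we remove this error in Section \ref{sec-exact}. Appendix \ref{sec-geod}
contains a lemma on closed geodesics, and Appendix \ref{sec-eight} treats the
figure-eight knot.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Spin structures and Dehn filling}\label{sec-dehn}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $G=\mathrm{SL}_2(\cz)$, $K=\mathrm{SU}(2)$ and $\hh^3=G/K$, with base point
$o=K$. For $r\in\rz$ and $\zeta\in\cz$ put
\begin{align*}
a_r=\begin{pmatrix}e^{r/2}&0\\0&e^{-r/2}\end{pmatrix},&&
n_\zeta=\begin{pmatrix}1&\zeta\\0&1\end{pmatrix}.
\end{align*}
Then $n_\zeta a_ro$ is the point $(\zeta,e^r)$ of the upper half-space. The volume
form is $e^{-2r}d\zeta\,dr$, where $d\zeta$ denotes the area measure on $\cz$.

A spinor on $\hh^3$ is a map $\psi:G\to\cz^2$ with $\psi(gk)=k^{-1}\psi(g)$ for
$k\in K$. In terms of the Pauli matrices $\sigma_1,\sigma_2$ and
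$\sigma_3=\diag(1,-1)$, the Dirac operator is
\begin{equation}\label{dirac}
(D\psi)(g)=-i\sum_{j=1}^3\sigma_j\,\frac{d}{dt}\Big|_{t=0}
\psi\left(g\exp(t\sigma_j/2)\right).
\end{equation}
This fixes the sign of $D$, hence that of all eta invariants below.

A spin structure on an oriented hyperbolic manifold $X$ is a lift of its holonomy
group to a subgroup $\Gamma\subset G$, and the spinors on $X=\Gamma\backslash\hh^3$
are the left $\Gamma$-invariant ones. A loxodromic element $\gamma\in\Gamma$ is
conjugate in $G$ to $\diag(e^{L/2},e^{-L/2})$, where $L=\ell+i\theta$, $\ell>0$,
and $\theta$ is defined modulo $4\pi$. We denote by $\ell_0$ the length of the
underlying primitive geodesic. The elements $\gamma$ and $\gamma^{-1}$ have the
same $L$ and are not conjugate in $\Gamma$. On the stabilizer of a cusp, half of
the trace is a character with values $\pm1$. It records whether spinors are
periodic or antiperiodic.

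\begin{assumption}\label{a1}
The stabilizer in $\Gamma$ of each cusp contains an element of trace $-2$.
\end{assumption}

Under this assumption each cusp stabilizer has a basis $m,l$ which is conjugate
in $G$ to $-n_1,n_\tau$ with $\Im\tau>0$. These are the bases and moduli used in
the Main Theorem.

Let now $M=\Gamma\backslash\hh^3$. We use Thurston's theorem in the following
form \cite{thurston}, \cite{nz}, \cite[Chapter E]{bp}. There is a continuous
family of representations $\rho_u:\Gamma\to G$, for $u$ near $0\in\cz^\nu$, such
that $\rho_0$ is the inclusion. The matrices $\rho_u(m_i)$ and $\rho_u(l_i)$ have
a common eigenvector with eigenvalues $-e^{u_i/2}$ and $e^{v_i/2}$. Here
$v_i=\tau_i(u)u_i$, with $\tau_i(u)$ holomorphic and $\tau_i(0)=\tau_i$. If all
the slopes are long, the equations
\begin{equation}\label{filling}
p_iu_i+q_iv_i=2\pi i,\qquad i=1,\ldots,\nu,
\end{equation}
have a unique small solution $u$. The projection of $\rho_u$ to
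$\mathrm{PSL}_2(\cz)$ then factors through the holonomy of the hyperbolic metric
on $Y$.

By \eqref{filling}, $\rho_u$ sends the $i$-th slope to $(-1)^{p_i+1}$. So when all
the $p_i$ are odd, the group $\rho_u(\Gamma)$ is a spin structure on $Y$. Any two
lifts differ by a sign character, hence every spin structure on $Y$ arises in
this way from one on $M$ which satisfies Assumption \ref{a1}.

Since $p_i$ is odd, we can choose integers $a_i,b_i$ with $a_ip_i-b_iq_i=1$ and
$b_i$ even. The core of the $i$-th solid torus is the primitive closed geodesic
represented by $\rho_u(m_i^{b_i}l_i^{a_i})$. This matrix has eigenvalues
$e^{\pm L_i/2}$, where
\begin{align}\label{core}
L_i=-(b_iu_i+a_iv_i)=-2\pi iz_i,&&
z_i=\frac{a_i\tau_i(u)+b_i}{q_i\tau_i(u)+p_i}
=\frac{a_i}{q_i}+\frac{iu_i}{2\pi q_i}.
\end{align}

A sequence of spin fillings $Y_j$ will be called \emph{long} if all its slopes
tend to infinity. We write $\rho_j$ for the corresponding representations and
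$\Gamma_j=\rho_j(\Gamma)$. Such a sequence converges geometrically to $M$, and for
small $\epsilon$ the $\epsilon$-thin part of $Y_j$ eventually consists of tubes
around the cores. We need the following standard consequences.
\begin{itemize}
\item[(T1)] $u\to0$, $\rho_j(\gamma)\to\gamma$ for all $\gamma\in\Gamma$, the
lengths of the cores tend to $0$, and $\Vol(Y_j)\to\Vol(M)$.
\item[(T2)] If $g_j\in\Gamma_j$ is bounded in $G$, then along a subsequence
$g_j=\rho_j(\gamma)$ for a fixed $\gamma\in\Gamma$.
\item[(T3)] There is a compact set in $\hh^3$ whose image in $Y_j$ meets, for
large $j$, every closed geodesic which is not a multiple of a core.
\end{itemize}

Let $\CS(Y)\in\rz/\pi^2\zz$ be $2\pi^2$ times the Chern-Simons invariant of $Y$,
with the sign for which $\Vol+i\CS$ is the complex volume. Let $\CS(M)$ be
Meyerhoff's extension of this invariant to cusped manifolds \cite{mey}.

\begin{theorem}[\cite{nz,yoshida}]\label{thy}
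There exists a holomorphic function $F$ near $0\in\cz^\nu$, with $F(0)=0$, such
that for all fillings along sufficiently long slopes,
\[\Vol(Y)+i\CS(Y)\equiv\Vol(M)+i\CS(M)+F(u)-\frac\pi2\sum_{i=1}^\nu L_i
\pmod{i\pi^2\zz}.\]
\end{theorem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Heat kernels on hyperbolic space}\label{sec-kernel}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The operators $e^{-tD^2}$ and $De^{-tD^2}$ on $\hh^3$ have kernels $E_t(x^{-1}y)$
and $H_t(x^{-1}y)$. Here $E_t$ and $H_t$ are smooth matrix-valued functions on $G$
with $E_t(kgk')=kE_t(g)k'$ for $k,k'\in K$, and similarly for $H_t$. For fixed
$t>0$ these functions and their invariant derivatives decay faster than any
exponential of $d(o,go)$, see \cite{cgt}. Let
\[P_t(r)=(4\pi t)^{-1/2}e^{-r^2/4t}\]
be the heat kernel of the line.

\begin{lemma}\label{lemvan}
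If $g\in G$ is the identity or is parabolic, then $\tr H_t(g)=0$.
\end{lemma}

For $g=1$ this is a special case of \cite[Section 6]{lmp}. The idea of discarding
the contribution of the cusps by means of an operator which anticommutes with $D$
is taken from \cite[Section 5]{lmp}.

\begin{proof}
Let $w=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$, so that
$w\bar k=kw$ for $k\in K$ and $\sigma_jw=-w\bar\sigma_j$. The formula
$(J\psi)(g)=w\psi(\bar g)$ defines a unitary operator on spinors. Since
$\bar\sigma_j=\pm\sigma_j$, we see from \eqref{dirac} that $DJ=-JD$. Hence
$wH_t(\bar g)w^{-1}=-H_t(g)$, and so $\tr H_t$ vanishes on real matrices. The
function $\tr H_t$ is invariant under conjugation by $K$, and every parabolic
element is $K$-conjugate to $\pm n_\zeta$ with $\zeta$ real.
\end{proof}

\begin{lemma}\label{lemhor}
For all $r\in\rz$,
\begin{align*}
e^{-r}\int_\cz E_t(n_\zeta a_r)\,d\zeta=P_t(r)\,\mathrm{Id},&&
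e^{-r}\int_\cz H_t(n_\zeta a_r)\,d\zeta=iP_t'(r)\,\sigma_3.
\end{align*}
\end{lemma}
\begin{proof}
Consider a spinor of the form $\psi(n_\zeta a_rk)=k^{-1}f(r)$. Modulo strictly
upper triangular matrices we have $\sigma_1\equiv-i\sigma_2$ and
$\sigma_2\equiv i\sigma_1$, and the right-hand sides belong to the Lie algebra of
$K$. Therefore at the point $n_\zeta a_r$,
\[D\psi=-i\left(\sigma_3f'+\tfrac i2\sigma_1\sigma_2f-\tfrac i2\sigma_2\sigma_1f\right)
=-i\sigma_3(f'-f).\]
For $\xi\in\rz$ and $\sigma_3c=\pm c$, the choice $f(r)=e^{r+i\xi r}c$ thus gives
an eigenspinor with eigenvalue $\pm\xi$. It grows at most exponentially, so we may
apply the kernels to it and integrate by parts. They act on it as multiplication
by $e^{-t\xi^2}$ and $\pm\xi e^{-t\xi^2}$ respectively. Evaluating at the identity,
we find that the integrals of the two left-hand sides against $e^{i\xi r}dr$ are
$e^{-t\xi^2}\mathrm{Id}$ and $\xi e^{-t\xi^2}\sigma_3$. The lemma follows by
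Fourier inversion.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Heat traces on manifolds with cusps}\label{sec-trace}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section $X=\Gamma\backslash\hh^3$ is either closed, or of finite volume
and satisfying Assumption \ref{a1}. Sums over $[\gamma]$ run over the loxodromic
conjugacy classes of $\Gamma$. The number of classes with $\ell\leq R$ is
$O(e^{2R})$, because every closed geodesic meets a fixed compact set.

The next statement is a form of the Selberg trace formula. We include the proof,
since we need the precise constants and signs. For the role of Kronecker's limit
formula, compare \cite{friedman}.

\begin{proposition}\label{ptrace}
For $t>0$ the operator $e^{-tD_X^2}$ is of trace class, and
\begin{align}
\Tr e^{-tD_X^2}={}&\Vol(X)\tr E_t(1)-4P_t(0)\sum_{\mathrm{cusps}}\log|\wf(\tau_i)|
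+\sum_{[\gamma]}\frac{\ell_0\cos(\theta/2)}{\cosh\ell-\cos\theta}P_t(\ell),
\label{even}\\
\Tr D_Xe^{-tD_X^2}={}&\sum_{[\gamma]}
\frac{\ell_0\sin(\theta/2)}{\cosh\ell-\cos\theta}\,\frac{\ell}{2t}P_t(\ell).
\label{odd}
\end{align}
\end{proposition}
\begin{proof}
The pointwise trace of the heat kernel of $X$ on the diagonal is
$\sum_{\gamma\in\Gamma}\tr E_t(x^{-1}\gamma x)$. Its integral over $X$ is the
squared Hilbert-Schmidt norm of $e^{-tD_X^2/2}$. Once this integral is known to be
finite, both operators in the statement are of trace class, and their traces are
the integrals of their kernels. We split the sum according to the type of
$\gamma$. The identity gives the first term of \eqref{even}. By Lemma
\ref{lemvan}, only loxodromic elements contribute to \eqref{odd}.

Take a loxodromic class and conjugate it to $\gamma=a_\ell k_\theta$, where
$k_\theta=\diag(e^{i\theta/2},e^{-i\theta/2})$. The points $a_rn_\zeta o$ with
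$0\leq r<\ell_0$ form a fundamental domain for its centralizer in $\Gamma$, and
in these coordinates the volume form is $dr\,d\zeta$. Since
$n_{-\zeta}\gamma n_\zeta=n_{(e^L-1)\zeta}\gamma$, the class contributes
\[\frac{\ell_0}{|e^L-1|^2}\int_\cz\tr\left(E_t(n_\zeta a_\ell)k_\theta\right)d\zeta\]
to the even trace, and the same expression with $H_t$ to the odd trace. If we
insert absolute values, the integral decays faster than any exponential in $\ell$,
which justifies the unfolding. Now
$|e^L-1|^2=2e^\ell(\cosh\ell-\cos\theta)$, so Lemma \ref{lemhor} gives the sums
over $[\gamma]$ in \eqref{even} and \eqref{odd}.

It remains to treat the parabolic elements in the even trace. Conjugate a cusp
stabilizer to $\{\chi(\zeta)n_\zeta;\ \zeta\in\zz+\tau\zz\}$, where
$\chi(j+k\tau)=(-1)^j$. The function $\kappa(\zeta)=\tr E_t(n_\zeta)$ is a radial
Schwartz function on $\cz$. At a point of height $y$, the nontrivial elements of
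the stabilizer contribute
\[\Theta(y)=\sum_{\zeta\neq0}\chi(\zeta)\kappa(\zeta/y).\]
This vanishes to infinite order as $y\to0$. Since $\chi$ is nontrivial, Poisson
summation shows that $\Theta(y)\to-\kappa(0)$ as $y\to\infty$. Hence $\Theta$ is
integrable for $y^{-3}dy$. After unfolding, the conjugates of the stabilizer
contribute
\[\Im\tau\int_0^\infty\Theta(y)\frac{dy}{y^3}
=\lim_{s\searrow0}\ \Im\tau\sum_{\zeta\neq0}\frac{\chi(\zeta)}{|\zeta|^{2+s}}
\int_0^\infty\kappa(x)x^{1+s}dx.\]
By Lemma \ref{lemhor} at $r=0$, the last integral tends to $P_t(0)/\pi$.
Kronecker's second limit formula \cite[Chapter I]{siegel}, for the character
$\chi$, reads
\[\lim_{s\searrow0}\ \Im\tau\sum_{(j,k)\neq(0,0)}\frac{(-1)^j}{|j+k\tau|^{2+s}}
=-4\pi\log|\wf(\tau)|.\]
This gives the second term of \eqref{even}.
\end{proof}

As $t\to0$, the trace \eqref{even} is $O(t^{-3/2})$ and the trace \eqref{odd} is
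$O(e^{-c/t})$ for some $c>0$. Thus the identity
\[\eta(D_X,s)=\frac1{\Gamma\left(\frac{s+1}2\right)}\int_0^\infty
t^{\frac{s-1}2}\Tr D_Xe^{-tD_X^2}\,dt\]
holds for $\Re s>3$, and its right-hand side is entire, in agreement with
\cite{lmp}. Put $s=0$ and cut the integral at $T>0$. We use \eqref{odd} for
$t\leq T$ and the eigenvalue expansion for $t\geq T$. Both series may be
integrated term by term, and we obtain
\begin{equation}\label{etaT}
\eta(X)=\frac1\pi\sum_{[\gamma]}\frac{\ell_0}{\ell}\,
\frac{\sin(\theta/2)}{\cosh\ell-\cos\theta}\,e^{-\ell^2/4T}
+\sum_{\lambda\in\Spec(D_X)}\sign(\lambda)\erfc(\sqrt T|\lambda|).
\end{equation}
Here $\sign(0)=0$, and
$\erfc(x)=\frac2{\sqrt\pi}\int_x^\infty e^{-y^2}dy\leq e^{-x^2}$ for $x\geq0$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The contribution of a short geodesic}\label{sec-short}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

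Fix a long sequence of fillings and one of the cusps. We drop both indices, so
that the core has complex length $L=\ell+i\theta=-2\pi iz$ as in \eqref{core}. In
this section $u,v$ denote the two parameters of the chosen cusp, and $\tau'=v/u$
tends to its modulus $\tau$. Set
\[W:=\sum_{n=0}^\infty\log\left(1-e^{-(n+\frac12)L}\right)
=-\sum_{k=1}^\infty\frac1{2k\sinh(kL/2)}.\]
The first lemma says that a cut-off at a fixed length does not affect this series
in the limit. The reason is the antiperiodicity of spinors around the core.

\begin{lemma}\label{lemcut}
Let $\phi$ be an even Schwartz function on $\rz$. Then
\[\sum_{k=1}^\infty\frac{\phi(k\ell)}{2k\sinh(kL/2)}=-\phi(0)W+o(1).\]
\end{lemma}
\begin{proof}
For $w\in\cz$ with $x=\Re w\neq0$ define
\[\Psi(w)=\frac{\phi(x)-\phi(0)}{2x\sinh(w/2)},\]
and put $\Psi=0$ on the imaginary axis. This function is even and satisfies
$\Psi(w+2\pi i)=-\Psi(w)$. We have $|\phi(x)-\phi(0)|\leq Cx^2$ and
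$|\sinh(w/2)|\geq|\sinh(x/2)|$, hence $|\Psi(w)|\leq Ce^{-|x|/3}$. We must show that
\[\ell\sum_{k=1}^\infty\Psi(kL)=\frac\ell2\sum_{k\in\zz}\Psi(kL)\]
tends to $0$.

By \eqref{filling} and \eqref{core}, $\zz L+2\pi i\zz=\zz u+\zz v$. Since $b$ is
even, the sublattice $\zz L+4\pi i\zz$ is contained in $2\zz u+\zz v$. Both have
index $2$, so they are equal. The cylinder $Z=\cz/4\pi i\zz$ is therefore tiled by
the translates $kL+\Pi$, $k\in\zz$, of the parallelogram $\Pi$ spanned by $2u$ and
$v$. This parallelogram has area $4\pi\ell$, and its diameter tends to $0$.

Thus $4\pi\ell\sum_k\Psi(kL)$ is the integral over $Z$ of the step function which
equals $\Psi(kL)$ on $kL+\Pi$. These step functions converge to $\Psi$ almost
everywhere and are bounded by $C'e^{-|x|/3}$. Their integrals tend to
$\int_Z\Psi$, which vanishes by antiperiodicity.
\end{proof}

\begin{lemma}\label{lemded}
We have $12S(p,q)\equiv a/q\pmod{2\zz}$, and
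\begin{align*}
\Re W=\log|\wf(\tau)|+o(1),&&
\frac2\pi\Im W=S(p,q)+\frac2\pi\arg\wf(\tau)+o(1).
\end{align*}
\end{lemma}
\begin{proof}
Let $\cL(\omega)=\frac{\pi i\omega}{12}+\sum_{n\geq1}\log(1-e^{2\pi in\omega})$ be
the logarithm of the Dedekind eta function. For
$\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\mathrm{SL}_2(\zz)$
with $c>0$, Dedekind's transformation law \cite{rg} states that
\[\cL\left(\frac{a\omega+b}{c\omega+d}\right)=\cL(\omega)
+\frac12\log\frac{c\omega+d}{i}
+\frac{\pi i}{12}\left(\frac{a+d}{c}-12\ds(d,c)\right),\]
and that the last bracket is an integer. Apply it to
$\left(\begin{smallmatrix}a&b\\q&p\end{smallmatrix}\right)$ at $\omega=\tau'$, and
to $\left(\begin{smallmatrix}a&b/2\\2q&p\end{smallmatrix}\right)$ at
$\omega=\tau'/2$. The images are $z$ and $z/2$, and $c\omega+d=q\tau'+p$ in both
cases. Since $\log\wf(\omega)=\cL(\omega/2)-\cL(\omega)$, subtracting gives
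\begin{align*}
\log\wf(z)=\log\wf(\tau')+\frac{\pi i}{12}N,&&
N:=6S(p,q)-\frac a{2q}\in\zz.
\end{align*}
This proves the congruence. By \eqref{weber}, $W=\log\wf(z)+\frac{\pi iz}{24}$, so
\[W=\log\wf(\tau')+\frac{\pi i}2S(p,q)+\frac{\pi i}{24}\left(z-\frac aq\right).\]
The last term tends to $0$ by \eqref{core}.
\end{proof}

\begin{proposition}\label{pcore}
Fix $t,T>0$. The multiples of the core contribute
\[-4P_t(0)\log|\wf(\tau)|+o(1)\]
to the sum over $[\gamma]$ in \eqref{even}, and they contribute
\[S(p,q)+\frac2\pi\arg\wf(\tau)+o(1)\]
to the sum over $[\gamma]$ in \eqref{etaT}.
\end{proposition}
\begin{proof}
For each $k\geq1$ there are two such classes, both of complex length $kL$. We use
the identity
\[\frac1{2\sinh(L/2)}=
\frac{\sinh(\ell/2)\cos(\theta/2)-i\cosh(\ell/2)\sin(\theta/2)}{\cosh\ell-\cos\theta}\]
with $kL$ in place of $L$. The two contributions become
\begin{align*}
2\,\Re\sum_{k=1}^\infty\frac{\phi_1(k\ell)}{2k\sinh(kL/2)},&&
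-\frac2\pi\,\Im\sum_{k=1}^\infty\frac{\phi_2(k\ell)}{2k\sinh(kL/2)},
\end{align*}
where $\phi_1(x)=xP_t(x)/\sinh(x/2)$ and $\phi_2(x)=e^{-x^2/4T}/\cosh(x/2)$. These
are even Schwartz functions with $\phi_1(0)=2P_t(0)$ and $\phi_2(0)=1$. The result
follows from Lemmas \ref{lemcut} and \ref{lemded}.
\end{proof}

In the even trace, the core reproduces exactly the parabolic term of the cusp that
it replaces. In the odd trace there is no parabolic term, so the whole
contribution of the core survives as a defect.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Asymptotics of the eta invariant}\label{sec-limit}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $Y_j$ be a long sequence of spin fillings of $M$. In \eqref{even} and
\eqref{etaT} for $Y_j$, consider the sums over those classes $[\gamma]$ which are
not multiples of a core. By Lemma \ref{lemgeod} in Appendix \ref{sec-geod}, for
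fixed $t$ and $T$ they converge to the corresponding sums for $M$.

\begin{proposition}\label{pspec}
For every $t>0$ we have $\Tr e^{-tD_{Y_j}^2}\to\Tr e^{-tD_M^2}$. For large $j$ the
operator $D_{Y_j}$ has exactly $\dim\ker D_M$ eigenvalues in $[-\delta,\delta]$,
and these tend to $0$.
\end{proposition}
\begin{proof}
Compare \eqref{even} for $Y_j$ and for $M$. The volumes converge by (T1). The
cores give the parabolic term of $M$ by Proposition \ref{pcore}, and the other
geodesics give its loxodromic term. This proves the first claim. By the continuity
theorem for Laplace transforms \cite[Section XIII.1]{feller}, the number of
eigenvalues of $D_{Y_j}^2$ in $[0,x]$ converges to that of $D_M^2$ whenever $x>0$
is not an eigenvalue of $D_M^2$. We apply this to all $x\in(0,\delta^2]$.
\end{proof}

\begin{theorem}\label{thlim}
Along every long sequence of spin fillings,
\[\eta(Y_j)=\eta(M)+\sigma(Y_j)
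+\sum_{i=1}^\nu\left(S(p_i,q_i)+\frac2\pi\arg\wf(\tau_i)\right)+o(1).\]
\end{theorem}
\begin{proof}
Fix $T>1$ and subtract \eqref{etaT} for $M$ from \eqref{etaT} for $Y_j$. By
Proposition \ref{pcore} and Lemma \ref{lemgeod}, the sums over $[\gamma]$ differ by
the sum over $i$ in the statement, up to $o(1)$. By Proposition \ref{pspec}, the
eigenvalues of $D_{Y_j}$ in $[-\delta,\delta]$ contribute $\sigma(Y_j)+o(1)$,
while those of $D_M$ contribute nothing. For $X=Y_j$ or $X=M$, the remaining
eigenvalues contribute at most
\[\sum_{|\lambda|>\delta}e^{-T\lambda^2}\leq e^{-(T-1)\delta^2}\Tr e^{-D_X^2}\]
in absolute value. Using Proposition \ref{pspec} again, the upper limit of the
absolute value of the error is at most $2e^{-(T-1)\delta^2}\Tr e^{-D_M^2}$. The
error does not depend on $T$, so we may let $T\to\infty$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
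\section{The exact formula}\label{sec-exact}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Theorem \ref{thlim} gives $\eta(Y)$ approximately as a real number, while the index
theorem gives it exactly modulo $\frac1{12}\zz$. We now combine the two.

\begin{proof}[Proof of the Main Theorem]
The manifold $Y$ bounds a compact spin $4$-manifold, which we endow with a metric
of product type near the boundary. Let $I$ be the integral of its first Pontrjagin
form. The index formula of \cite{aps} shows that $12\eta(Y)\equiv\pm I\pmod\zz$.
On the other hand $\CS(Y)/\pi^2\equiv\pm I\pmod\zz$, see \cite[Section 4]{aps2}.
Hence
\[12\eta(Y)\equiv\epsilon\,\CS(Y)/\pi^2\pmod\zz\]
for a sign $\epsilon$ which depends only on conventions. We will find it in the
course of the proof. Theorem \ref{thy} and \eqref{core} give
\begin{equation}\label{cong}
12\eta(Y)\equiv\epsilon\left(\frac{\CS(M)+\Im F(u)}{\pi^2}
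+\sum_{i=1}^\nu\Re z_i\right)\pmod\zz.
\end{equation}

Let $R(Y)$ be the left-hand side minus the right-hand side of the formula in part
(1). Since $u\to0$ and $F(0)=0$, Theorem \ref{thlim} shows that $R(Y_j)\to0$ along
every long sequence. By Lemma \ref{lemded} and \eqref{core},
\[12\left(S(p_i,q_i)-\frac{\Im u_i}{24\pi q_i}\right)
\equiv\frac{a_i}{q_i}-\frac{\Im u_i}{2\pi q_i}=\Re z_i\pmod\zz.\]
Together with \eqref{cong} this yields
\begin{equation}\label{congR}
12R(Y)\equiv c+(\epsilon-1)\left(\frac{\Im F(u)}{\pi^2}+\sum_{i=1}^\nu\Re z_i\right)
\pmod\zz,
\end{equation}
where
\[c=\epsilon\,\frac{\CS(M)}{\pi^2}-12\eta(M)
-\frac{24}\pi\sum_{i=1}^\nu\arg\wf(\tau_i).\]

Take first a long sequence with all $q_i=1$. Then $\Re z_i\to0$ modulo $\zz$, so
$c\in\zz$. Next change the first slope to $q_1=3$ and $p_1\equiv1\pmod 6$. Then
$a_1\equiv1\pmod3$ and $\Re z_1\to1/3$ modulo $\zz$. It follows that
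$(\epsilon-1)/3\in\zz$, that is, $\epsilon=1$. The relation $c\in\zz$ is now part
(2) of the theorem.

Moreover, \eqref{congR} reduces to $12R(Y)\in\zz$. Since $R$ tends to $0$ along
every long sequence, it vanishes as soon as all the slopes are long enough. The
bound on $\sigma(Y)$ follows from Proposition \ref{pspec}. This proves part (1).
\end{proof}

\begin{remark}\label{rem4}
In dimension $3$ the Dirac operator commutes with a quaternionic structure, so its
eigenspaces have even dimension. Hence $\sigma(Y)$ is even, and Proposition
\ref{pspec} gives
\[\sigma(Y)+\dim\ker D_Y\equiv\dim\ker D_M\pmod 4.\]
If we add the dimension of the kernel to each eta invariant, the formula of the
Main Theorem therefore holds modulo $4$ without the term $\sigma(Y)$.
\end{remark}

The next consequence is the analogue for the Dirac operator of the density results
in \cite{mey,mn}.

\begin{corollary}
The numbers $\eta(Y)-\sigma(Y)$, for $Y$ ranging over the hyperbolic spin fillings
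of $M$, are dense in $\rz$. In particular the invariants $\eta(Y)$ are unbounded
above and below, and dense modulo $2$. They are dense in $\rz$ if $D_M$ is
invertible.
\end{corollary}
\begin{proof}
Let $q$ be an odd prime. As $p$ runs over the units modulo $2q$, so does its
inverse $a$. We have $S(p+2q,q)=S(p,q)-\frac16$, and $S(p,q)\equiv\frac a{12q}$
modulo $\frac16\zz$ by Lemma \ref{lemded}. So every real number lies within
$\frac1{3q}$ of some $S(p,q)$. Let the slopes on the last $\nu-1$ cusps tend to
infinity arbitrarily, and let $q_1\to\infty$ through primes. We can then choose
$p_1$ so that $\sum_iS(p_i,q_i)$ tends to any prescribed limit, and Theorem
\ref{thlim} applies.
\end{proof}

\appendix

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Closed geodesics under Dehn filling}\label{sec-geod}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

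The continuity of the complex length spectrum under Dehn filling is studied in
\cite{mfp}. For completeness we derive the version used above from (T1)--(T3).

\begin{lemma}\label{lemgeod}
Let $\Phi(\ell_0,\ell,\theta)$ be continuous for $0<\ell_0\leq\ell$ and
$\theta\in\rz/4\pi\zz$, with $|\Phi|\leq Ce^{-3\ell}$ for $\ell\geq1$. Along a long
sequence of fillings, the sum of $\Phi$ over the nontrivial conjugacy classes of
$\Gamma_j$ which are not multiples of a core converges to the sum of $\Phi$ over
the loxodromic classes of $\Gamma$.
\end{lemma}
\begin{proof}
By (T2) there is $r_0>0$ such that for large $j$ every nontrivial element of
$\Gamma_j$ moves $o$ by at least $r_0$. By (T3), each class under consideration
with $\ell\leq R$ has a representative which moves $o$ by at most $R+C$. Comparing
volumes, there are at most $C'e^{2R}$ such classes, uniformly in $j$. So the tails
of the sums are uniformly small. Fix a number $R$ which is not the length of a
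closed geodesic of $M$. By (T1), it suffices to show that for large $j$ the map
$[\gamma]\mapsto[\rho_j(\gamma)]$ is a bijection between the two sets of classes
with $\ell\leq R$, and that it preserves the multiplicity $\ell/\ell_0$.

Let $\gamma\in\Gamma$ be primitive and loxodromic. Suppose that $\rho_j(\gamma)$ is
a proper power of $g_j\in\Gamma_j$ for infinitely many $j$. The elements $g_j$ have
the same axis as $\rho_j(\gamma)$ and at most half its length, so they are bounded.
By (T2) they subconverge to a nontrivial element of $\Gamma$. This element commutes
with $\gamma$ and has at most half its length, which is impossible. Thus
$\rho_j(\gamma)$ is eventually primitive. It is not a core, since its length does
not tend to $0$. Hence the map is well defined and preserves multiplicities.

Suppose that $\rho_j(\gamma')=g_j\rho_j(\gamma)g_j^{-1}$ for infinitely many $j$,
with $\gamma,\gamma'$ loxodromic. The axes of $\rho_j(\gamma)$ and
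$\rho_j(\gamma')$ stay at bounded distance from $o$, and $g_j$ maps the first to
the second. After multiplying $g_j$ on the left by a power of $\rho_j(\gamma')$, we
may assume that it is bounded. By (T2) and (T1), $\gamma$ and $\gamma'$ are
conjugate in $\Gamma$. So the map is eventually injective.

Finally, suppose that for infinitely many $j$ some class with $\ell\leq R$ is
missed. By (T3) it has a bounded representative, which by (T2) equals
$\rho_j(\gamma)$ along a subsequence. The element $\gamma$ is neither trivial nor
parabolic, since $\rho_j$ maps the cusp stabilizers into conjugates of the core
subgroups. So $\gamma$ is loxodromic of length at most $R$, a contradiction.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The figure-eight knot}\label{sec-eight}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We give an example where all the terms can be determined. It relies on the
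tabulated length spectrum of the manifold, and it is not used elsewhere in the
paper.

Let $M$ be the complement of the figure-eight knot, of volume $2.0298\ldots$ Its
meridian $\mu$ and longitude $\lambda$ lift to $\pm n_1$ and $-n_{2\sqrt3\,i}$, the
sign distinguishing the two spin structures. We choose the minus sign. Then we can
take $m=\mu$, $l=\lambda+\mu$ and $\tau=1+2\sqrt3\,i$. By \eqref{weber},
\begin{align*}
\arg\wf(\tau)=-\frac\pi{24},&&\log|\wf(\tau)|>\frac{\pi\sqrt3}{12}.
\end{align*}
An orientation-reversing isometry sends $\mu$ to $\pm\mu$, so it preserves the spin
structure. Hence the spectrum is symmetric and $\eta(M)=0$.

We claim that $D_M$ is invertible. As in \cite{ll}, we use a test function of
compact support. Let $f\in C^\infty_c(\rz)$ be real and even with $\int f=1$, and
put $g=f*f$. The proof of \eqref{even} applies to $\hat f(D_M)^2$, with $g$ in
place of $P_t$. The Plancherel density of $D$ on $\hh^3$ is
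$(\xi^2+\frac14)\,d\xi/2\pi^2$ on $\rz$, see \cite{ch}. Therefore
\[\dim\ker D_M\leq\frac{\Vol(M)}\pi\int_\rz\left(f'^2+\frac{f^2}4\right)
-4g(0)\log|\wf(\tau)|+\sum_{[\gamma]}\frac{\ell_0|g(\ell)|}{\cosh\ell-\cos\theta}.\]
By approximation in $H^1$ we may take $f(x)=\frac3{2R}(1-4x^2/R^2)_+$ with $R=1.6$.
Then $\int f'^2=12/R^3$ and $g(0)=\int f^2=3/4$. The first term is less than
$2.02$, and the second is less than $-1.36$.

There are two closed geodesics of length at most $1.6$, with complex lengths
$1.087\ldots\pm1.722\ldots i$, see \cite{miller}. They give four classes, for which
$\cosh\ell-\cos\theta>1.8$ and $g(\ell)\leq(R-\ell)\max f^2<0.452$. So the third
term is less than $1.1$. Thus $\dim\ker D_M<2$, and since this dimension is even,
it is zero.

The slope $P\mu+Q\lambda$, with $Q>0$ and $P+Q$ odd, equals $(P-Q)m+Ql$. For
$P^2+Q^2$ large, the filling $Y$ has no harmonic spinors and the Main Theorem reads
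\[\eta(Y)=2\ds(P,Q)-2\ds(P-Q,2Q)-\frac P{12Q}
-\frac{\Im u}{24\pi Q}+\frac{\Im F(u)}{12\pi^2}.\]
These numbers are dense in $\rz$. For even integer surgeries we get
$\eta(Y)=-P/12+O(1/|P|)$.

\end{document}
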